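\documentclass[oneside,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ddt}[1]{\frac{\mathrm{d}#1}{\mathrm{d}t}}

\title{A short proof of the well-posedness of combinatorial Ricci flows
on infinite disk triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ge, Hua and Zhou that the combinatorial
Ricci flow on an infinite disk triangulation, in Euclidean or hyperbolic
background geometry, exists for all time and has at most one solution with
bounded curvature. Uniqueness follows by comparing one solution with a slightly
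accelerated copy of the other, and the only geometric input is the law of
cosines. The argument needs only a bound on the difference of the two solutions,
not on their curvatures. We also recover the two convergence theorems of Ge, Hua
and Zhou, the one on the hexagonal triangulation without its smallness
assumption.

\smallskip\noindent
\textbf{Mathematics Subject Classification (2020):} 52C26, 51M10, 34A35
\end{abstract}

\section{Introduction}\label{sec:1}

Since the work of Thurston \cite{Th} and Rodin--Sullivan \cite{RS}, circle
packings have served as a discrete model of conformal geometry. To construct
them on a compact triangulated surface, Chow and Luo \cite{CL} let the radii
$r_i$ evolve according to the discrete Gaussian curvatures $K_i$. Their
combinatorial Ricci flow (CRF) is
\begin{align}
 \ddt{r_i}&=-K_ir_i &&\text{in Euclidean background geometry},\label{euc}\\
 \ddt{r_i}&=-K_i\sinh r_i &&\text{in hyperbolic background geometry}.\label{hyp}
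\end{align}

Packings of infinite triangulations were studied by He--Schramm \cite{HS} and He
\cite{He}. On such a triangulation the CRF is an infinite system of ordinary
differential equations. When the vertex degrees are unbounded, Picard's theorem
does not directly apply to it. Ge, Hua and Zhou proved the following counterpart
of the results of Shi \cite{Shi} and Chen--Zhu \cite{CZ} on noncompact
manifolds. A \textbf{disk triangulation} is a locally finite triangulation of
the open disk.

\begin{thm}[Well-posedness of the CRF, {\cite[Theorem 1.1]{GHZ}}]\label{main}
Let $\T=(V,E,F)$ be an infinite disk triangulation, and let
$\Phi\in[0,\frac\pi2]^E$ be its intersection angle. Each of the flows
\eqref{euc} and \eqref{hyp} has a solution on $[0,\infty)$ for every initial
value $r(0)\in(0,\infty)^V$. At most one solution with this initial value has
discrete Gaussian curvatures uniformly bounded on $V\times[0,\infty)$.
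\end{thm}

The main difficulty is uniqueness. In \cite{GHZ}, the difference of two
solutions is written as a solution of a linear heat equation with time-dependent
edge weights. The weights are bounded on a short time interval by means of the
variational principle and the estimate
$\partial\theta_i/\partial u_j\le C\theta_i$ for inner angles. This estimate is
due to He \cite{He} in the Euclidean case, and is proved in \cite{GHZ} from the
geometry of the power center in the hyperbolic case. A maximum principle for
infinite weighted graphs is then proved with a barrier function and applied on
successive time intervals. That maximum principle has since been used for
several related flows \cite{ZZ,GHYZ,Ji}. For other flows on triangulations of
bounded degree, Gr\"onwall's inequality has been used instead; see e.g.\
\cite{BX}.

In this paper we prove Theorem \ref{main} with none of these tools, by one
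argument for both geometries. It gives a stronger uniqueness statement. Write
$u_i=\ln r_i$ in the Euclidean case and $u_i=\ln\tanh\frac{r_i}2$ in the
hyperbolic case.

\begin{thm}[Uniqueness of the CRF]\label{unique}
Let $\T$ and $\Phi$ be as in Theorem \ref{main}. Two solutions $u,v$ of the CRF
on $[0,T]$ with $u(0)=v(0)$ coincide if $u-v$ is bounded on $V\times[0,T]$. This
condition holds in each of the following cases:
\begin{enumerate}
\item[(a)] $K(u)$ and $K(v)$ are bounded on $V\times[0,T]$;
\item[(b)] $\T$ has bounded degree;
\item[(c)] the background geometry is hyperbolic and $\inf_i r_i(0)>0$.
\end{enumerate}
\end{thm}

Cases (a) and (b) are \cite[Theorems 3.7 and 1.3]{GHZ}. Case (c) restricts
neither the degrees nor the curvatures, and appears to be new.

We also give short proofs of the two convergence theorems of \cite{GHZ}.

\begin{thm}[Convergence of the hyperbolic CRF, {\cite[Theorem 1.4]{GHZ}}]
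\label{convhyp}
Let $\T$ and $\Phi$ be as in Theorem \ref{main}. If $K_i(r(0))\le0$ for all $i$
in hyperbolic background geometry, then some solution of \eqref{hyp} starting at
$r(0)$ converges, at every vertex, to a circle-packing metric with $K\equiv0$.
\end{thm}

\begin{thm}[Convergence of the Euclidean CRF on $\T_H$]\label{convhex}
Let $\T_H$ be the hexagonal triangulation with $\Phi\equiv0$, and suppose that
$\ln r(0)\in l^2(V)$. Then the solution $u=\ln r$ of \eqref{euc} lies in
$C^1([0,\infty),l^2(V))$, and as $t\to\infty$,
\[
 \EE(u(t)):=\sum_{\{i,j\}\in E}|u_i(t)-u_j(t)|^2\to0,
 \qquad \|u(t)\|_{l^\infty}\to0 .
\]
\end{thm}

In \cite[Theorem 1.7]{GHZ} this is proved when $\|\ln r(0)\|_{l^2}$ is
sufficiently small.

\subsection{Organization of the paper and proof strategies}

Theorems \ref{main} and \ref{unique} are proved in Sections \ref{sec:2} and
\ref{sec:3}. The idea is as follows. The function $u_i+2\pi t$ increases at a
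speed equal to the cone angle at $i$, which is positive. Running one solution
$\lambda>1$ times faster multiplies this speed by $\lambda$. On the other hand,
where the difference of two solutions is close to its supremum, their cone
angles compare up to the same factor $\lambda$ (Lemma \ref{angle}). So the
difference cannot increase there, and it can never approach a positive supremum
(Proposition \ref{comparison}). Since only ratios of cone angles enter, the size
of the curvature plays no role.

Changing the time variable is a known device for nonlinear diffusions. It is
used by B\'enilan--Crandall \cite{BC} for homogeneous equations, and in the
comparison principles of Giesen--Topping \cite{GT} and Topping
\cite[Lemma B.1]{Top} for the Ricci flow on surfaces. Lemma \ref{angle} is a
finite-difference relative of He's estimate and of \cite[Lemma 3.11]{GHZ}; here
it is read off from the law of cosines. Existence is the routine part. We follow
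the exhaustion argument of \cite{GHZ}, with different boundary values and
without its curvature and second-derivative estimates.

Sections \ref{sec:4} and \ref{sec:5} contain the proofs of Theorems
\ref{convhyp} and \ref{convhex}. They are not needed for Theorem \ref{main}.

\section{Preliminaries}\label{sec:2}

\subsection{Circle-packing metrics and discrete conformal factors}

We number the vertices as $V=\{1,2,\dots\}$ and write $j\sim i$ when
$\{i,j\}\in E$. A \textbf{circle-packing metric} $r\in(0,\infty)^V$ determines
edge lengths by
\begin{align*}
 l_{ij}^2&=r_i^2+r_j^2+2r_ir_j\cos\Phi_{ij}&&\text{(Euclidean)},\\
 \cosh l_{ij}&=\cosh r_i\cosh r_j+\sinh r_i\sinh r_j\cos\Phi_{ij}
 &&\text{(hyperbolic)}.
\end{align*}
Since $\max\{r_i,r_j\}<l_{ij}\le r_i+r_j$, every face $\{i,j,k\}$ becomes a
nondegenerate triangle. Let $\theta_i^{jk}$ be its angle at $i$. The
\textbf{cone angle} and the \textbf{discrete Gaussian curvature} at $i$ are
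\[
 \Theta_i=\sum_{\{i,j,k\}\in F}\theta_i^{jk}\in\bigl(0,\pi\deg(i)\bigr),
 \qquad K_i=2\pi-\Theta_i .
\]
The \textbf{discrete conformal factor} $u_i$ defined in Section \ref{sec:1}
ranges over $\Omega=\R$ in the Euclidean case and over $\Omega=(-\infty,0)$ in
the hyperbolic case. Each $\Theta_i$ is a smooth function of finitely many
coordinates of $u\in\Omega^V$, and both flows become
\begin{equation}\label{flow}
 \dot u_i=\Theta_i(u)-2\pi,\qquad i\in V.
\end{equation}
A solution is a path in $\Omega^V$ whose coordinates are $C^1$ and satisfy
\eqref{flow}; they are then smooth. Replacing ``$=$'' by ``$\le$'' or ``$\ge$''
defines \textbf{subsolutions} and \textbf{supersolutions}, respectively.

\subsection{Comparison of cone angles}

Fix a face $\{i,j,k\}$, and let $a,b,c\in[0,1]$ be the cosines of
$\Phi_{ij},\Phi_{ik},\Phi_{jk}$. Set
\[
 p=\frac{r_i}{r_j}+a\quad\text{(Euclidean)},\qquad
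 p=\sinh r_i\coth r_j+a\cosh r_i\quad\text{(hyperbolic)},
\]
and define $q$ in the same way with $(k,b)$ in place of $(j,a)$. Put
$P=\sqrt{p^2+1-a^2}$ and $Q=\sqrt{q^2+1-b^2}$.

\begin{lem}[Law of cosines]\label{cosine}
In both background geometries,
\[
 \cos\theta_i^{jk}=\frac{pq-ab-c}{PQ}.
\]
\end{lem}

\begin{proof}
In the Euclidean case, $l_{ij}=Pr_j$, $l_{ik}=Qr_k$ and
$l_{ij}^2+l_{ik}^2-l_{jk}^2=2(pq-ab-c)r_jr_k$.

In the hyperbolic case, abbreviate $C_j=\cosh r_j$, $S_j=\sinh r_j$, and so on.
Then $\cosh l_{ij}=C_iC_j+aS_iS_j$ and $pS_j=S_iC_j+aC_iS_j$, and similarly for
$k$. Expanding with $C_i^2-S_i^2=1$ gives
\[
 \cosh^2l_{ij}-(pS_j)^2=C_j^2-a^2S_j^2,\qquad
 \cosh l_{ij}\cosh l_{ik}-(pS_j)(qS_k)=C_jC_k-abS_jS_k .
\]
The first identity says that $\sinh l_{ij}=PS_j$, and likewise
$\sinh l_{ik}=QS_k$. The second says that
$\cosh l_{ij}\cosh l_{ik}-\cosh l_{jk}=(pq-ab-c)S_jS_k$.

In each case the claim is now the usual law of cosines.
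\end{proof}

\begin{lem}[Comparison of cone angles]\label{angle}
For every $\lambda>1$ there is a $\delta>0$, depending only on $\lambda$, with
the following property. If $u,v\in\Omega^V$ and $i\in V$ satisfy
\[
 v_i-u_i\ge0\qquad\text{and}\qquad
 v_j-u_j\le v_i-u_i+\delta\quad\text{for all }j\sim i,
\]
then $\Theta_i(v)\le\lambda\,\Theta_i(u)$.
\end{lem}

\begin{proof}
The ratio $(1-\cos\lambda\theta)/(1-\cos\theta)$ is continuous and greater than
$1$ on $(0,\pi/\lambda]$, and it tends to $\lambda^2$ as $\theta\to0$. So we can
choose $\delta>0$ with
\begin{equation}\label{delta}
 e^{4\delta}(1-\cos\theta)\le1-\cos\lambda\theta,\qquad 0<\theta\le\pi/\lambda .
\end{equation}
Fix a face $\{i,j,k\}$. Write $\theta=\theta_i^{jk}$, $p$, $q$, $P$ for the
quantities belonging to $u$, and use primes for those belonging to $v$. It
suffices to show that $\theta'\le\lambda\theta$.

First, $p'\ge e^{-\delta}p$. In the Euclidean case this is clear from
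$p=e^{u_i-u_j}+a$. In the hyperbolic case, put $s=v_i-u_i\ge0$ and pass from $u$
to $v$. Then $\cosh r_i$ does not decrease, and
$\sinh r_i=2e^{u_i}/(1-e^{2u_i})$ is multiplied by at least $e^s$. Also
$\coth r_j=\cosh u_j$ is multiplied by at least $e^{-s-\delta}$, because
$|u_j|\le|v_j|+s+\delta$. This proves the inequality. In the same way
$q'\ge e^{-\delta}q$.

Next, since $P^2-p^2=1-a^2$, we have for all $p,q>0$
\[
 G(p,q):=1-\frac{pq-ab-c}{PQ}
 =\Bigl(1-\frac qQ\Bigr)+\frac qQ\cdot\frac{1-a^2}{P(P+p)}+\frac{ab+c}{PQ}.
\]
The three terms on the right are nonnegative, and $p'\ge e^{-\delta}p$ implies
$P'\ge e^{-\delta}P$. Hence $G(p',q)\le e^{2\delta}G(p,q)$. Exchanging the roles
of the two variables gives $G(p',q')\le e^{2\delta}G(p',q)$. By Lemma
\ref{cosine},
\[
 1-\cos\theta'\le e^{4\delta}(1-\cos\theta).
\]
If $\theta\le\pi/\lambda$, this and \eqref{delta} give $\theta'\le\lambda\theta$.
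Otherwise $\theta'<\pi<\lambda\theta$.
\end{proof}

\section{Well-posedness of the CRF}\label{sec:3}

\subsection{The long-time existence of the flow}

\begin{prop}\label{exist}
For every $u(0)\in\Omega^V$, the flow \eqref{flow} has a solution on
$[0,\infty)$.
\end{prop}

\begin{proof}
Let $u^{[n]}$ be the path starting at $u(0)$ whose first $n$ coordinates satisfy
\eqref{flow}, while $u^{[n]}_i(t)=u_i(0)-2\pi t$ for $i>n$. This is a smooth
finite system, so it has a local solution. For every $i$,
\begin{equation}\label{lip}
 -2\pi\le\dot u^{[n]}_i\le\pi\deg(i).
\end{equation}
In the hyperbolic case $p,q\ge\sinh r_i$. So Lemma \ref{cosine} shows that
$\theta_i^{jk}\to0$ as $r_i\to\infty$, uniformly in $r_j,r_k$ (cf.\
\cite[Lemma 3.5]{CL}). Choose $\beta_i\in[u_i(0),0)$ such that $\Theta_i<2\pi$
whenever $u_i\ge\beta_i$. Then $\dot u_i^{[n]}<0$ whenever
$u^{[n]}_i\ge\beta_i$, and so
\begin{equation}\label{ceiling}
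 u_i^{[n]}\le\beta_i<0\qquad\text{in the hyperbolic case}.
\end{equation}

Thus, on any bounded time interval, $u_i^{[n]}$ stays in a compact subset of
$\Omega$ and is Lipschitz, both uniformly in $n$. Hence $u^{[n]}$ exists for all
time. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence
converges in each coordinate, locally uniformly in $t$, to a path $u$ in
$\Omega^V$. Since $\Theta_i$ is a continuous function of finitely many
coordinates, we may pass to the limit in
\[
 u_i^{[n]}(t)=u_i(0)+\int_0^t\bigl(\Theta_i(u^{[n]}(s))-2\pi\bigr)\,\mathrm ds
 \qquad(n\ge i).
\]
Therefore $u$ solves \eqref{flow}.
\end{proof}

\subsection{The uniqueness of the flow}

\begin{prop}[Comparison principle]\label{comparison}
Let $v$ be a subsolution and $u$ a supersolution of \eqref{flow} on $[0,T]$,
with $v(0)\le u(0)$. If $v-u$ is bounded above on $V\times[0,T]$, then $v\le u$.
\end{prop}

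\begin{proof}
Fix $\lambda>1$, take $\delta$ from Lemma \ref{angle}, and set
\[
 w_i(t)=v_i(t)-u_i(\lambda t)-2\pi(\lambda-1)t,\qquad 0\le t\le T/\lambda .
\]
Since $\dot u_i\ge-2\pi$, we have $w\le v-u$, so $M:=\sup_{i,t}w_i(t)$ is
finite. Differentiating,
\[
 \dot w_i(t)\le\Theta_i(v(t))-\lambda\,\Theta_i(u(\lambda t)).
\]
Let $m=\max\{0,M-\delta\}$, and suppose that $w_i(t)>m$. Then $w_i(t)>0$ and
$w_j(t)\le w_i(t)+\delta$ for all $j$. Since $v(t)-u(\lambda t)$ equals $w(t)$
plus a nonnegative constant, Lemma \ref{angle} applies to $u(\lambda t)$ and
$v(t)$ at the vertex $i$. It gives $\dot w_i(t)\le0$.

So each $w_i$ starts at or below $m$ and cannot increase while above $m$. Hence
$w_i\le m$ throughout. Taking the supremum gives $M\le\max\{0,M-\delta\}$, that
is, $M\le0$. Letting $\lambda\downarrow1$ proves $v\le u$ on $[0,T)$, and hence
on $[0,T]$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{unique}}]
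If $u-v$ is bounded, Proposition \ref{comparison} gives both $v\le u$ and
$u\le v$. In case (a), $|u-v|\le T\sup|K(u)-K(v)|$. Case (b) is contained in
(a), as $|K_i|\le\pi\deg(i)$. In case (c), $\inf_iu_i(0)$ is finite, and both
solutions take values in $[\inf_iu_i(0)-2\pi T,\,0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Existence is Proposition \ref{exist}. Uniqueness is Theorem \ref{unique}(a),
applied for every $T>0$.
\end{proof}

\begin{rem}
The topology of the disk was not used. Theorems \ref{main} and \ref{unique} hold
for every locally finite triangulation of a noncompact surface without boundary.
\end{rem}

\section{Convergence of the hyperbolic CRF}\label{sec:4}

As in \cite{GHZ}, we show that the solution is monotone in time. Here this
follows from the comparison principle.

\begin{proof}[\textbf{Proof of Theorem \ref{convhyp}}]
Let $u$ be the solution constructed in Proposition \ref{exist}. We claim that
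$u\le\hat u$ for every solution $\hat u$ on $[0,\infty)$ with
$\hat u(0)\ge u(0)$. Indeed, $u^{[n]}$ is a subsolution because $\Theta_i>0$,
and for the same reason $u_i^{[n]}\le\hat u_i$ when $i>n$. Only finitely many
vertices remain, so $u^{[n]}-\hat u$ is bounded above on each $V\times[0,T]$.
Proposition \ref{comparison} gives $u^{[n]}\le\hat u$, and the claim follows in
the limit.

Since $K(u(0))\le0$, the constant path $u(0)$ is a subsolution, and
$u(0)-u(t)\le2\pi t$. By Proposition \ref{comparison}, $u(h)\ge u(0)$ for all
$h\ge0$. The claim, applied to $\hat u=u(\cdot+h)$, shows that $u$ is
nondecreasing in $t$. By \eqref{ceiling} it converges at each vertex to some
$u^*\in(-\infty,0)^V$. Then $\dot u_i\to-K_i(u^*)$, and this limit is zero
because $u_i$ is bounded.
\end{proof}

\section{Convergence of the Euclidean CRF on $\T_H$}\label{sec:5}

As in \cite{GHZ}, we use the decay of the $l^2$ norm. We estimate it face by
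face instead of linearizing, so that no smallness is needed.

\begin{proof}[\textbf{Proof of Theorem \ref{convhex}}]
Every $K_i$ is the same smooth function of the seven values of $u$ at $i$ and
its neighbors, and it vanishes at $u=0$. Since
$\|u\|_{l^\infty}\le\|u\|_{l^2}$, the map $K:l^2\to l^2$ is well defined and
Lipschitz on bounded sets. Picard's theorem gives a $C^1$ solution with values
in $l^2$, which exists as long as its norm stays bounded.

Write $\theta_i^f$ for the angle of the face $f$ at $i$. Each vertex lies in six
faces, and the angles of each face sum to $\pi$. Therefore
\begin{equation}\label{energy}
 \frac12\ddt{}\|u\|_{l^2}^2
 =\sum_{f\in F}\sum_{i\in f}u_i\Bigl(\theta_i^f-\frac\pi3\Bigr)
 =\frac13\sum_{f\in F}\sum_{\{i,j\}\subset f}(u_i-u_j)(\theta_i^f-\theta_j^f).
\end{equation}
The sums converge absolutely, as
$|\theta_i^f-\frac\pi3|\le C\max_{j\in f}|u_j|$ with $C$ depending on
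$\|u\|_{l^\infty}$.

Since $\Phi\equiv0$, we have $\tan(\theta_i^f/2)=\rho_f/r_i$, where $\rho_f$ is
the inradius of $f$. The derivative of $\ln\tan(\theta/2)$ is $1/\sin\theta$, so
the mean value theorem gives
\[
 \theta_i^f-\theta_j^f=-(u_i-u_j)\sin\xi
\]
for some $\xi$ between $\theta_i^f$ and $\theta_j^f$. Hence \eqref{energy} is
nonpositive and $\|u(t)\|_{l^2}\le R:=\|u(0)\|_{l^2}$. The solution is thus
global, and by Theorem \ref{unique}(b) it is the only one.

All radii now lie in $[e^{-R},e^R]$. So all angles lie in a compact subinterval
of $(0,\pi)$, and $\sin\xi\ge\kappa$ for some $\kappa=\kappa(R)>0$. By
\eqref{energy},
\[
 \ddt{}\|u\|_{l^2}^2\le-\frac{4\kappa}3\,\EE(u),
\]
so $\EE(u(t))$ is integrable on $[0,\infty)$. It is also Lipschitz in $t$,
because $\EE$ is a bounded quadratic form and $u,\dot u$ are bounded in $l^2$.
Hence $\EE(u(t))\to0$. Finally, along a lattice ray $i_0,i_1,\dots$ from an
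arbitrary vertex $i_0$, the Cauchy--Schwarz inequality gives
\[
 u_{i_0}^2=\sum_{n\ge0}(u_{i_n}-u_{i_{n+1}})(u_{i_n}+u_{i_{n+1}})
 \le2R\,\EE(u)^{1/2}.
\]
Thus $\|u(t)\|_{l^\infty}\to0$.
\end{proof}

\end{document}
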